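\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\title[Lie group extensions of distal minimal flows]{Lie group extensions of distal minimal flows: ergodic decompositions and the regularity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{decth}{Decomposition theorem}
\newtheorem*{regth}{Regularity theorem}
\newtheorem*{irrth}{Irregularity theorem}
\newtheorem*{strth}{Structure theorem}
\newtheorem*{macth}{Topological Mackey action}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
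\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{abstract}
We prove that every skew product extension of a distal minimal flow by a connected Lie group of polynomial growth has an open ergodic decomposition into closed sets which agree locally with the prolongations. The quotient is a minimal, locally compact and locally Hausdorff Mackey action. The acting group need only be compactly generated, and recurrence is not required. Over rotations, nilsystems and Furstenberg transformations we deduce that the ergodic components of a recurrent cocycle are principal subbundles. Each of these two results characterises polynomial growth among connected Lie groups. We also settle the general regularity problem in the negative: every irrational rotation has a recurrent cocycle, with values in a solvable Lie group, for which no orbit closure projects onto the circle.
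\end{abstract}

\maketitle

\section{Introduction and main results}

By a theorem of Gottschalk and Hedlund \cite[Chapter 14]{GoHe}, a conservative real extension of a minimal rotation of a torus is topologically transitive unless its cocycle is a coboundary. This dichotomy has been generalised in two directions.

The first keeps the rotation and enlarges the group. Atkinson \cite{At} treated $\R^d$, further Abelian groups were covered in \cite{LM,Me,Ku}, and Greschonig and Hab\"ock \cite{GH} treated nilpotent groups over rotations of locally connected groups. In all these cases a recurrent cocycle is \emph{regular}: some orbit closure of the skew product projects onto the base. Hab\"ock and Kulagin \cite{HK} reached certain further Lie groups and left the general case open.

The second direction enlarges the base. Greschonig studied nilpotent extensions of Furstenberg transformations \cite{Gr1} and, in the paper \cite{Gr2} from which we start, real extensions of all distal minimal flows of compactly generated Abelian groups. Regularity fails there. Nevertheless the prolongations of a recurrent cocycle form a continuous ergodic decomposition, and except for coboundaries the Mackey action is a compact minimal flow. The proof depends on the order of the real line, through the intermediate value theorem on connected fibres.

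We pursue both directions at once, by a different method, and determine how far they lead.

Throughout, $(X,T)$ is a minimal compact metric flow and $G$ is a locally compact second countable (l.c.s.) group. For a $\Z$-flow, $T$ also denotes the generating homeomorphism. A \emph{cocycle} is a continuous map $f:T\times X\to G$ with $f(\tau\tau',x)=f(\tau,\tau'x)f(\tau',x)$. It defines the skew product
\[
\tau(x,a)=(\tau x,f(\tau,x)a)\qquad\text{on }Z=X\times G .
\]
This action commutes with the right translations, and the resulting action of $S=T\times G$ on $Z$ is minimal. We give $Z$ a product metric $d$ which is $G$-invariant and has compact closed balls, and we put $\Delta_\varepsilon=\{(z,w):d(z,w)<\varepsilon\}$. A cocycle of a $\Z$-flow is \emph{recurrent} if $d(z_k,T^{n_k}z_k)\to0$ for some $z_k\in Z$ and $n_k\ne0$. By the minimality of $S$ this is equivalent to topological conservativity.

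Let $\mc D\subset Z\times Z$ be the closure of the $T$-orbit relation. Its section $\mc D(z)$ is the \emph{prolongation} of $z$. The orbit closure $\bar{\mc O}(z)$ depends lower semicontinuously on $z$. It is therefore continuous in the Fell topology at the points of an $S$-invariant dense $G_\delta$ set (cf. \cite{Gl,AkGl}). We call these points \emph{generic}; they satisfy $\bar{\mc O}(z)=\mc D(z)$. A relation $\mc F$ is \emph{lower semicontinuous} if $(z,w)\in\mc F$ and $z_n\to z$ imply $d(w,\mc F(z_n))\to0$.

\begin{defi}
The cocycle $f$ is \emph{strongly regular} if there are a closed subgroup $H\subset G$ and a continuous map $\omega:X\to G/H$ with $\omega(\tau x)=f(\tau,x)\omega(x)$ such that the subbundle $\{(x,a):aH=\omega(x)\}$ is an orbit closure. The right translates of this subbundle are then the prolongations.
\end{defi}

\begin{defi}
The group $G$ is of \emph{isometric type} if there are closed normal subgroups $\{1\}=G_0\subset\dots\subset G_m=G$ such that the identity of each $G_{i+1}/G_i$ has a base of neighbourhoods invariant under conjugation by $G$.
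\end{defi}

Nilpotent, compact and discrete groups are of isometric type. We shall see that so are the connected Lie groups of polynomial growth. Our first example shows that some hypothesis on $G$ is needed. Its mechanism, a bounded discontinuous solution of an almost periodic affine equation, goes back to Johnson \cite{Jo}; see also \cite{BCJL}. We write $\|x\|$ for the distance to $0$ in $\T=\R/\Z$, and $\mathsf s(x)=\frac12-\{x\}$ for the right continuous sawtooth with jump $1$ at $0$.

\begin{example}\label{ex:aff}
Fix an irrational $\alpha$ and put
\[
u_k(x)=\min\Big(4^k,\ \inf_{j\in\Z}\big(|j|+L_k\|x-j\alpha\|\big)\Big),
\]
with $L_k$ so large that $u_k(n\alpha)=|n|$ for $|n|\le4^k$. Since $|u_k(x+\alpha)-u_k(x)|\le1$, the function $\varphi=-\sum_{k\ge1}2^{-k}(u_k(\cdot+\alpha)-u_k)$ is continuous. It has mean zero, and its cocycle satisfies $\varphi(n,0)\le-\sqrt{|n|}/2$. So $\varphi$ is transitive by the dichotomy.

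Let $V$ be $\R$ or $\C$, and let $\lambda\in V$ have positive real part. Let $A_\lambda=\R\ltimes V$ act on $V$ by $(t,b)v=e^{\lambda t}v+b$. Put
\[
u(x)=\sum_{n\in\Z}e^{\lambda\varphi(n,0)}\mathsf s(x-n\alpha),\qquad b(x)=u(x+\alpha)-e^{\lambda\varphi(x)}u(x).
\]
The jumps cancel in $b$, so $f=(\varphi,b):\T\to A_\lambda$ is continuous.

The function $\Phi(x,g)=g^{-1}u(x)$ is invariant, and it is continuous where $x\notin\Z\alpha$. Each level set of $\Phi$ is an equivariant image of the cylinder $\T\times\R$ of $\varphi$, under a map which is right continuous in $x$. It therefore has a dense orbit, and $f$ is recurrent. The point $z=(0,1)$ lies in the closures of the level sets of both $u(0)$ and $u(0)-1$. Hence there are $z_0,z_1$ arbitrarily close to $z$ with
\[
(z,z_0),(z,z_1)\in\mc D\quad\text{and}\quad(z_0,z_1)\notin\mc D .
\]
In particular the orbit closures which project onto $X$ need not partition $Z$. This answers a question at the end of \cite[Section 2]{GH}.
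\end{example}

Our first main result excludes this behaviour over every distal flow when $G$ is of isometric type.

\begin{decth}
Let $(X,T)$ be distal with $T$ compactly generated, and let $f$ be a cocycle with values in a group $G$ of isometric type. Among the $G$-invariant equivalence relations which contain the $T$-orbit relation and are relatively open subsets of $\mc D$ there is a smallest one, $\mc E$. It has the following properties.
\begin{enumerate}
\item Its classes are closed, and $\bar{\mc O}(z)\subset\mc E(z)\subset\mc D(z)$, with equalities for generic $z$.
\item There is an $\varepsilon>0$ with $\mc E\cap\Delta_\varepsilon=\mc D\cap\Delta_\varepsilon$.
\item The map $Z\to\Omega=Z/\mc E$ is open, every point of $\Omega$ has a compact metrisable neighbourhood, and $G$ acts continuously and minimally on $\Omega$.
\end{enumerate}
\end{decth}

We call the classes of $\mc E$ the \emph{ergodic components}, and $\Omega$ the \emph{Mackey action}. If $\Omega$ is Hausdorff, then $\mc E=\mc D$, and the prolongations form a Fell continuous partition as in \cite{Gr2}. Example \ref{ex:nh} shows that this global statement fails for $G=\R^5$. In general $\Omega$ is only locally Hausdorff, like the leaf space of a foliation of the plane.

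A minimal homeomorphism is a \emph{toral tower} if it has factors $X=X_n\to\dots\to X_0=\{\mathrm{pt}\}$ such that each $X_j\to X_{j-1}$ is a principal $\T^{a_j}$-bundle whose structure group commutes with $T$. One class of examples consists of the \emph{nilsystems}, by which we mean minimal unipotent affine maps of connected nilmanifolds. Another consists of the minimal \emph{Furstenberg transformations}
\[
(x_1,\dots,x_n)\mapsto\big(x_1+\alpha,\,x_2+h_1(x_1),\,\dots,\,x_n+h_{n-1}(x_1,\dots,x_{n-1})\big),
\]
where $h_j$ is continuous and has non-zero degree in $x_j$.

\begin{regth}
Let $f$ be a recurrent cocycle of a minimal homeomorphism $T$, with values in a group $G$ of isometric type.
\begin{enumerate}
\item If $T$ is a rotation of a compact metric group, then $f$ is strongly regular.
\item Let $T$ be a toral tower all of whose recurrent real cocycles are coboundaries or transitive. Then $f$ is strongly regular, and if $G$ is a Lie group, then $H$ has finitely many components.
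\item Nilsystems and Furstenberg transformations satisfy the hypothesis of \textup{(2)}.
\end{enumerate}
\end{regth}

For connected Lie groups the hypothesis on $G$ is optimal in both theorems.

\begin{cor}
For a connected Lie group $G$ the following are equivalent.
\begin{enumerate}
\item $G$ has polynomial growth.
\item The conclusion of the decomposition theorem holds for all $G$-valued cocycles of distal minimal flows of compactly generated groups.
\item Every recurrent $G$-valued cocycle of an irrational rotation is strongly regular.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite{Gu,Je}, (1) holds if and only if all eigenvalues of $\mathrm{Ad}(G)$ have modulus one, or equivalently all eigenvalues of $\mathrm{ad}(\mathfrak g)$ are purely imaginary. This property passes to quotients.

Assume (1). We show by induction on the dimension that $G$ is of isometric type, which gives (2) and (3). If $G$ is semisimple, it is compact. Otherwise it has a non-trivial closed normal subgroup $\R^k\times\T^l$. If $l>0$, we take the central subgroup $\T^l$ for $G_1$. If $l=0$, we take an irreducible $G$-invariant subspace of $\R^k$. This is possible because an irreducible linear group all of whose eigenvalues have modulus one is relatively compact \cite{CG}.

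Assume that (1) fails. Choose $Y\in\mathfrak g$ and an eigenvalue $\lambda$ of $\mathrm{ad}\,Y$ whose real part is maximal and positive. Let $w$ be an eigenvector, real if $\lambda$ is real. Then $[w,\bar w]=0$, so the real and imaginary parts of $w$ span an Abelian subalgebra $V$. We obtain a homomorphism $A_\lambda\to G$, $(t,b)\mapsto\exp(b)\exp(tY)$.

This homomorphism is proper. Indeed, the adjoint action on $V$ controls $t$. Moreover $\exp(\R Y)$ centralises the maximal torus of $\overline{\exp V}$, so $V$ meets the Lie algebra of that torus trivially, and $\exp$ is proper on $V$. Since $A_\lambda$ has no non-trivial compact subgroup, it is a closed subgroup of $G$. Example \ref{ex:aff} now gives a recurrent $G$-valued cocycle for which $\mc D$ is not transitive near the diagonal. This contradicts both (2) and (3).
\end{proof}

The cocycle of Example \ref{ex:aff} is still regular in the sense of \cite{GH,HK}. Our second main result is that even this can fail, so that there is no general regularity theorem for rotations.

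\begin{irrth}
Let $G$ be the connected solvable Lie group of the maps
\[
(v,t)\mapsto(av+b,\ t+cv+e),\qquad a\in\C\setminus\{0\},\quad b,c,e\in\C,
\]
of $\C^2$. Every irrational rotation of $\T$ has a recurrent $G$-valued cocycle for which no orbit closure in $\T\times G$ projects onto $\T$.
\end{irrth}

We do not determine which groups of exponential growth admit such cocycles.

Over toral towers we can also describe the vector valued cocycles which are not regular. Let $\tilde X$ be the universal cover of $X$, and let $\Lambda$ be the group of all lifts of powers of $T$. For $G=\R^d$ the \emph{essential range} $E(f)=\{a:((x,0),(x,a))\in\mc D\}$ is a closed subgroup which does not depend on $x$ \cite{LM,GH}. We call a cocycle of a discrete group \emph{transient} if every point of its skew product has a neighbourhood disjoint from its translates by non-trivial elements.

\begin{strth}
Let $f$ be an $\R^d$-valued cocycle of a toral tower, and let $N$ be the identity component of $E(f)$. There are a homeomorphism $\tilde X\cong\R^p\times\R^q$ and a normal subgroup $\Lambda_f\subset\Lambda$ whose prolongations are the sets $\R^p\times\{y\}$. The induced action of $\Lambda/\Lambda_f$ on $\R^q$ has a transient $\R^d/N$-valued cocycle $g$, and there is a continuous $b:\tilde X\to\R^d/N$, such that
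\[
f(n,x)+N=g(\lambda,y)+b(\lambda\tilde x)-b(\tilde x)
\]
whenever $\lambda$ lifts $T^n$ and $\tilde x\in\R^p\times\{y\}$ lifts $x$.
\end{strth}

This is a counterpart in higher rank of the perturbed Rokhlin skew products of \cite{Gr2}. Since $\Lambda$ has only countably many subgroups, only countably many foliations of $\tilde X$ occur in it.

The next example shows that the decomposition theorem has to be stated locally.

\begin{example}\label{ex:nh}
We use $\ell^1$-norms. For $0<\delta\le1/4$, take two axis parallel squares of perimeters $\delta$ and $1-\delta$ in opposite quadrants, with a common corner at $0$. Let $\gamma_\delta:\T\to\R^2$ traverse them with unit speed, with $\gamma_\delta(0)=\gamma_\delta(\delta)=0$. Call two parameters \emph{crossing} if one is within $\delta/4$ of $0$ and the other within $\delta/4$ of $\delta$. All other pairs satisfy $|\gamma_\delta(t)-\gamma_\delta(t')|\ge\|t-t'\|/10$. Let $w_\delta:\T\to[0,1]$ be a Lipschitz function equal to $0$ within $\delta/4$ of $0$, to $1$ within $\delta/4$ of $\delta$, and to $1/2$ near $1/2$.

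Let $T$ rotate $\T^\N$ by $(\theta_k)_{k\ge1}$. Define $h_k:\T^\N\to\R^2\times\R^2\times\R$ by placing $R_k\gamma_{\delta_k}(x_k)$ in the plane given by the parity of $k$, and $2^kw_{\delta_k}(x_k)$ in the last coordinate. Put $f=\sum_k(h_k\circ T-h_k)$. The parameters are $\theta_0=1$ and
\[
b_k=1+\sum_{j\le k-2}R_j,\qquad s_k=40b_k\theta_{k-1},\qquad R_k=\frac{s_k}{\theta_k},\qquad\delta_k=\frac1{4kb_{k+1}} .
\]
At step $k$ we choose a large $n_k$ for which the numbers $\|\delta_j+n_k\theta_j\|$, $j<k$, are very small. We then choose $\theta_k$ very close to $\delta_k/n_k$, keeping $T$ minimal. We can arrange that $s_{k+1}\le s_k/40$ and $2^k\mathrm{Lip}(w_{\delta_k})\theta_k\le2^{-k}\theta_{k-1}$. Since $n_ks_{k+1}\to0$, we can also arrange that $x^{(k)}=(\delta_1,\dots,\delta_{k-1},0,0,\dots)$ satisfies
\[
T^{n_k}x^{(k)}\to0,\qquad f(n_k,x^{(k)})\to(0,0,2).
\]
So $z=((\delta_j)_j,0)$ and $z'=(0,(0,0,2))$ form a pair in $\mc D$.

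Now let $1/(2\theta_{k-1})<|n|\le1/(2\theta_k)$. If $x_k$ and $x_k+n\theta_k$ are not crossing, then one planar component of $f(n,x)$ has norm at least $|n|s_k/20-\sum_{j\le k-2}R_j>1$. Suppose that they are crossing, and that for some $m\ge1$
\[
w_{\delta_j}(x_j)=1\quad(j\le m),\qquad w_{\delta_{m+1}}(x_{m+1})=\tfrac12 .
\]
Then $k\ne m+1$. The last coordinate of $f(n,x)$ is at most $1/2$ if $k\le m$, and has modulus at least $2^m+3/2$ if $k>m+1$.

Hence there are open sets accumulating at $(\delta_j)_j$ on which $|f(n,x)-(0,0,2)|\ge1$ for all $n$. So $\mc D$ is not lower semicontinuous at $(z,z')$, and $\Omega$ is not Hausdorff.

To get a recurrent example, extend $f$ to a cocycle $g$ of the suspension flow $\{\phi^t\}$. With $\varphi$ from Example \ref{ex:aff}, consider $g(\varphi(y),m)$ over the distal minimal homeomorphism $(y,m)\mapsto(y+\alpha,\phi^{\varphi(y)}m)$. As $\varphi$ is transitive, this cocycle is recurrent, and its prolongation relation is the product of $\T^2$ with that of $g$.
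\end{example}

With no hypothesis on $X$ or $G$, a Hausdorff model exists after an almost one-to-one extension. The following statement refines the generic Mackey action of Golodets and Kulagin \cite{GK} by the hyperspace method of \cite{Gl,AkGl}.

\begin{macth}
For every cocycle of a minimal flow $(X,T)$ there is a minimal almost one-to-one extension $X^*$ of $X$ such that the prolongations in $X^*\times G$ are the fibres of an open, continuous, equivariant map onto a minimal locally compact metrisable $G$-space $\Omega^*$. If $T$ is compactly generated, $G=\R$, and $f$ is not a coboundary, then $\Omega^*$ is compact.
\end{macth}

\begin{proof}
Let $\Omega^*$ be the set of non-empty Fell limits of generic orbit closures, and put $Z^*=\{(z,C):z\in C\in\Omega^*\}$. Any $(z,C)\in Z^*$ is a limit of points $(z_n,\bar{\mc O}(z_n))$ with $z_n$ generic. Every $w\in C$ is then a limit of points $\tau_nz_n$. So the prolongations in $Z^*$ are the fibres of $Z^*\to\Omega^*$. This map is open by the definition of the Fell topology.

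The space $X^*=\{(x,C):(x,1)\in C\in\Omega^*\}$ is compact, and $T$ acts on it by $\tau(x,C)=(\tau x,Cf(\tau,x)^{-1})$. The map $((x,C),a)\mapsto((x,a),Ca)$ identifies $X^*\times G$ with $Z^*$. The fibres of $X^*\to X$ over generic points are singletons and have dense union. Thus $X^*$ is minimal, and so is $\Omega^*$.

In the real case, $f$ is unbounded above and below on $T\times X$, by the Gottschalk--Hedlund theorem. By minimality the same holds on $T\times U$ for every non-empty open $U$, and so on $T\times\{x\}$ for a residual set of $x$. Let $M$ bound $|f|$ on $L\times X$, where $L$ is a compact generating set of $T$. Then all orbits over such $x$ meet $X\times[-M,M]$. Hence the empty set is not a limit of generic orbit closures.
\end{proof}

\section{Proof of the decomposition theorem}

We construct $\mc E$ by descending a tower from $Z$ to a point. Pairs close to the diagonal do not stay close under $T$. We shall show that the pairs relevant at one step do stay close \emph{modulo the relation constructed before}. This gives enough compactness for the semigroup argument of Ellis \cite{El}.

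A subset of $Z\times Z$ is \emph{invariant} if it is invariant under the diagonal action of $S$. It is \emph{saturated} for an equivalence relation if it is a union of products of two classes. The relation $\mc D$ is closed, symmetric and invariant, and it is also invariant under $T\times T$. We fix a compact symmetric generating set $L$ of $T$. The maps $\tau\in L$ are uniformly equicontinuous on $Z$, because $Z/G$ is compact.

\begin{lemma}\label{lem:sat}
If $\mc F\subset\mc D$ is lower semicontinuous, $(z,w)\in\mc F$ and $(z,v)\in\mc D$, then $(w,v)\in\mc D$.
\end{lemma}

\begin{proof}
Take $z_n\to z$ with $\tau_nz_n\to v$, and $w_n\to w$ with $(z_n,w_n)\in\mc F$. Then $(w_n,\tau_nz_n)\in\mc D$, and $\mc D$ is closed.
\end{proof}

\begin{fact}[Furstenberg \cite{Fu}]
A distal minimal compact metric flow has a tower of factors $X_\xi$, $\xi\le\eta$, with $\eta$ a countable ordinal, $X_0$ trivial and $X_\eta=X$. At a limit ordinal, $X_\xi$ is the inverse limit of its predecessors. Each extension $X_{\xi+1}\to X_\xi$ is isometric: its fibre relation carries a continuous $T$-invariant function $\rho$ which is a metric on every fibre.
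\end{fact}

A \emph{level} is one of the following closed invariant equivalence relations on $Z$:
\begin{align*}
R_\xi&=\{((x,a),(x',b)):x,x'\text{ have the same image in }X_\xi\},\\
R^i&=\{((x,a),(x,b)):ab^{-1}\in G_i\}.
\end{align*}
Thus $R^0$ is the diagonal, $R^m=R_\eta$, and $R_0=Z\times Z$. We omit trivial steps from both towers. There is no infinite strictly increasing sequence of levels.

\begin{lemma}\label{lem:lev}
Let $R$ be a level.
\begin{enumerate}
\item If $u_k\in R(\tau_kz)$, $v_k\in R(\tau_kw)$ and $d(u_k,v_k)\to0$, then $(z,w)\in R$.
\item If $R\ne Z\times Z$, then $R$ is the intersection of a decreasing sequence of closed, symmetric, invariant, $R$-saturated sets $Q_n$ with the following property. For each $n$ there are a level $R'\supsetneq R$, a symmetric invariant $R$-saturated set $Q'$, and $\varepsilon'>0$ with
\[
R'\cap\Delta_{\varepsilon'}\subset Q'\subset Q'\circ Q'\subset Q_n\subset R'.
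\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $R_\xi$ this is the distality of $X_\xi$. For $R^i$, the distality of $X$ gives $z=(x,a)$ and $w=(x,b)$, and some conjugates of $ab^{-1}$ tend to the identity in $G/G_i$. The invariant neighbourhoods in $G_j/G_{j-1}$ then exclude $ab^{-1}\in G_j\setminus G_{j-1}$ for every $j>i$.

(2) For $R=R_{\xi+1}$ take $R'=R_\xi$, $Q_n=\{\rho\le2^{-n}\}$ and $Q'=Q_{n+1}$. For $R=R_\xi$ with $\xi$ a limit ordinal, choose $\xi_n\uparrow\xi$ and take $Q_n=Q'=R'=R_{\xi_n}$. For $R=R^i$ with $i<m$, choose a base of closed symmetric invariant neighbourhoods $U_n$ of the identity in $G_{i+1}/G_i$ with $U_{n+1}^2\subset U_n$. Take $R'=R^{i+1}$, define $Q_n\subset R'$ by $ab^{-1}G_i\in U_n$, and put $Q'=Q_{n+1}$.
\end{proof}

For an invariant equivalence relation $\mc R$ on $Z$ we put
\[
d^+_{\mc R}(z,w)=\sup_{\tau\in T}d_H\big(\mc R(\tau z),\mc R(\tau w)\big),\qquad
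d^-_{\mc R}(z,w)=\inf_{\tau\in T}d\big(\mc R(\tau z),\mc R(\tau w)\big).
\]
Here $d_H\in[0,\infty]$ is the Hausdorff distance, and $d(A,B)$ is the infimum of the distances between points of $A$ and of $B$. Both functions are invariant and depend only on the classes of $z$ and $w$. The first satisfies the triangle inequality.

\begin{defi}
An invariant equivalence relation $\mc R$ is \emph{adapted} to the level $R$ if the following hold.
\begin{enumerate}
\item[(A1)] $\mc D\cap R\cap\Delta_\varepsilon\subset\mc R\subset\mc D\cap R$ for some $\varepsilon>0$.
\item[(A2)] $\mc R$ is lower semicontinuous.
\item[(A3)] $\mc R$ is generated by a closed, symmetric, $G$-invariant set $B$ on which $d$ is bounded.
\item[(A4)] There is a $\delta>0$ such that $d^+_{\mc R}(z,w)\le\delta$ and $d^-_{\mc R}(z,w)=0$ imply $(z,w)\in\mc R$.
\end{enumerate}
\end{defi}

By Lemma \ref{lem:lev} (1), the diagonal is adapted to $R^0$. Let now $\mc R$ be adapted to $R$, and put $e=\varepsilon/4$. Unless stated otherwise, saturation refers to $\mc R$. By (A1), the set $\mc R\cap\{d\le3e\}$ and all classes of $\mc R$ are closed. By Lemma \ref{lem:sat}, $\mc D$ is saturated.

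The next lemma propagates a gap along generators, in the spirit of \cite{At}.

\begin{lemma}\label{lem:stab}
There is an $r_0\in(0,e/2]$ with the following property. Let $r\le r_0$, and let $\mc A$ be a symmetric, invariant, saturated set such that
\[
(z,w)\in\mc A,\quad d(z,w)\le e\quad\Longrightarrow\quad d(z,\mc R(w))\le r .
\]
Then every $(z,w)\in\mc A$ with $d(z,\mc R(w))\le e$ satisfies $d^+_{\mc R}(z,w)\le r$.
\end{lemma}

\begin{proof}
Choose $r_0$ so that $d(z,w)\le r_0$ implies $d(\tau z,\tau w)\le e$ for $\tau\in L$, and also $d(z',\mc R(w))\le e$ for $(z,z')\in B$. The second requirement can be met by (A2), because $B$ is compact modulo $G$.

The set of pairs $(z,w)\in\mc A$ with $d(z,\mc R(w))\le r$ is then preserved by $L$. It is also preserved when $z$ is replaced by a point of $B(z)$. So it is $T$-invariant and saturated. It is symmetric, since it is the saturation of $\mc A\cap\{d\le e\}$. The assertion follows.
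\end{proof}

Put $r_1=\min(r_0,\delta/2)$ and $\mc T=\{d^+_{\mc R}\le r_1\}$. A \emph{tube} is an invariant saturated set $\mc K\subset\mc T$ such that $\mc K\cap\{d\le e\}$ is closed.

The set $\mc T$ is itself a tube. Its closure is saturated by (A2). Suppose that $(z_n,w_n)\in\mc T$ converge to $(z,w)$ with $d(z,w)\le e$. Choose $w_n'\in\mc R(w_n)$ within $r_1$ of $z_n$. A limit point of the $w_n'$ lies in $\mc R(w)$, because $\mc R\cap\{d\le3e\}$ is closed. So Lemma \ref{lem:stab} applies to the closure of $\mc T$ and gives $(z,w)\in\mc T$.

\begin{lemma}\label{lem:tube}
Every tube is lower semicontinuous. Every pair in $\mc T$ lies in a minimal tube, that is, one with no proper non-empty subtube.
\end{lemma}

\begin{proof}
The map $z\mapsto[z]$ onto $W=Z/\mc R$ is open by (A2). The image of the open ball of radius $3e/2$ about a point $v$ is an open Hausdorff subset of $W$. It contains the compact set $F_v=\{[w]:(v,w)\in\mc T\}$.

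Consider nets with $[v_i]\to[v]$ and $[w_i]\in F_{v_i}$. We may choose representatives with $v_i\to v$ and $d(v_i,w_i)\le r_1$. This shows that a subnet of $[w_i]$ converges to a point $[w]\in F_v$. The limit is unique in $F_v$. If all $(v_i,w_i)$ belong to a tube, so does $(v,w)$.

Let $E(z,v)$ be the set of maps $p:F_z\to F_v$ with $p[z]=[v]$ which lie in the closure of $\{s|_{F_z}:s\in S\}$ in $W^{F_z}$. It is a compact Hausdorff space. It is non-empty by the minimality of $S$, the preceding paragraph and Tychonoff's theorem. These maps preserve every tube. They are closed under composition, because each $s\in S$ is continuous on $W$.

They are also injective. If $p[w]=p[w']$, then $d^-_{\mc R}(w,w')=0$, while $d^+_{\mc R}(w,w')\le2r_1\le\delta$. So $[w]=[w']$ by (A4).

Multiplication on the right is continuous in $E(z,z)$. Hence every $E(z,z)p$ is a compact semigroup and contains an idempotent. An injective idempotent is the identity, so $E(z,z)$ is a group. It follows that every $p\in E(z,v)$ has an inverse in $E(v,z)$.

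Let $(z,w)$ belong to a tube $\mc K$, and let $z_n\to z$. Choose $p_n\in E(z,z_n)$. Along a subnet, $p_n\to p\in E(z,z)$, and therefore $p_np^{-1}[w]\to[w]$. The classes $p_np^{-1}[w]$ are contained in $\mc K(z_n)$. As this applies to every subsequence, $\mc K$ is lower semicontinuous.

Finally, for $(z,w)\in\mc T$ the set $\{(v,w'):[w']\in E(z,v)[w]\}$ is a tube, by the same passage to subnets. It is minimal because the maps in $E(z,v)$ are invertible and preserve tubes.
\end{proof}

\begin{proposition}\label{prop:step}
If $\mc R$ is adapted to a level $R\ne Z\times Z$, then there is a relation $\mc R'\supset\mc R$ adapted to a level $R'\supsetneq R$. It is generated by a tube $\mc K\subset\mc D$.
\end{proposition}

\begin{proof}
Take the sets $Q_n$ of Lemma \ref{lem:lev}. For every $r>0$ and all sufficiently large $n$,
\begin{equation}\label{eq:gap}
(z,w)\in\mc D\cap Q_n,\quad d(z,w)\le2e\quad\Longrightarrow\quad d(z,\mc R(w))\le r .
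\end{equation}
Otherwise, after right translations, a sequence of counterexamples would converge to a pair in $\mc D\cap R\cap\Delta_\varepsilon\subset\mc R$. This contradicts (A2).

Fix $r=r_1/2$ and such an $n$. Write $Q=Q_n$, and let $R'$, $Q'$ and $\varepsilon'\le e$ be given by Lemma \ref{lem:lev}. The set
\[
\mc K=\mc D\cap Q\cap\mc T
\]
is a symmetric tube containing $\mc R$. By Lemma \ref{lem:stab}, it consists of all $(z,w)\in\mc D\cap Q$ with $d(z,\mc R(w))\le e$. Let $\mc R'$ be the equivalence relation generated by $\mc K$.

By Lemma \ref{lem:tube}, $\mc K$ is lower semicontinuous, and hence so is $\mc R'$. Lemma \ref{lem:sat} gives $\mc R'\subset\mc D\cap R'$, and we have $\mc D\cap R'\cap\Delta_{\varepsilon'}\subset\mc K$. The set $B\cup(\mc K\cap\{d\le e\})$ generates $\mc R'$. This proves (A1)--(A3).

We prove (A4) with $\delta'=\min(\varepsilon'/2,r)$. Let $d^+_{\mc R'}(z,w)\le\delta'$ and $d^-_{\mc R'}(z,w)=0$. Changing $w$ within its $\mc R'$-class, we may assume that $d(z,w)\le\delta'$. By Lemma \ref{lem:lev} (1) we have $(z,w)\in R'$, and so $(z,w)\in Q'$. By (A1) it suffices to show that $(z,w)\in\mc D$.

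\emph{Step 1: $(z,w)\in\mc T$.} The set $\mc A=Q'\cap\{d^+_{\mc R'}\le\delta'\}$ is symmetric, invariant and saturated. Let $(u,v)\in\mc A$ with $d(u,v)\le e$, and choose $v'\in\mc R'(v)$ within $\delta'$ of $u$. Then $(u,v')\in R'\cap\Delta_{\varepsilon'}\subset Q'$. Hence $(v',v)\in\mc D\cap Q$, and $d(v',v)\le2e$. By \eqref{eq:gap},
\[
d(u,\mc R(v))\le\delta'+r\le r_1 .
\]
So Lemma \ref{lem:stab} applies to $\mc A$, and $(z,w)\in\mc T$. Let $\mc M$ be a minimal tube containing $(z,w)$.

\emph{Step 2: for every $u\in\mc D(z)$ there is a $v'\in\mc D(w)$ with $(u,v')\in\mc M$ and $d(u,v')\le r_1$.} Take $z_j\to z$ with $\tau_jz_j\to u$. By Lemma \ref{lem:tube} there are $w_j\to w$ with $(z_j,w_j)\in\mc M$. Choose $w_j'\in\mc R(\tau_jw_j)$ within $r_1$ of $\tau_jz_j$. Then $(\tau_jz_j,w_j')\in\mc M$ and $(w_j,w_j')\in\mc D$. Any limit point $v'$ of the $w_j'$ has the required properties.

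\emph{Step 3.} Since $d^-_{\mc R'}(z,w)=0$, there are $u_k\in\mc R'(\tau_kz)$ and $v_k\in\mc R'(\tau_kw)$ with $d(u_k,v_k)\to0$. As $u_k\in\mc D(z)$, Step 2 provides points $v_k'$. We have $(\tau_kw,v_k)\in\mc R'$ and $(\tau_kw,v_k')\in\mc D$, so $(v_k,v_k')\in\mc D$ by Lemma \ref{lem:sat}. After right translations and along a subsequence, $(u_k,v_k')$ and $(v_k,v_k')$ have a common limit. Thus the tube $\mc M\cap\mc D$ is non-empty. By minimality it equals $\mc M$, and $(z,w)\in\mc D$.
\end{proof}

\begin{proof}[Proof of the decomposition theorem]
Start with the diagonal and apply Proposition \ref{prop:step} repeatedly. After finitely many steps we obtain a relation $\mc R$ adapted to $Z\times Z$. Put
\[
\mc E=\{(z,w):(\tau z,w)\in\mc R\text{ for some }\tau\in T\}.
\]
This is an invariant, lower semicontinuous equivalence relation. It contains the orbit relation, and $\mc D\cap\Delta_\varepsilon\subset\mc E\subset\mc D$. This gives (2), and it shows that the classes are closed, which gives (1).

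The quotient map is open by lower semicontinuity. By (2), the image of a closed ball of radius $\varepsilon/4$ is Hausdorff, hence compact and metrisable. The action of $G$ on $\Omega$ is continuous because the quotient map is open, and minimal because $S$ is minimal on $Z$. This gives (3).

To see that $\mc E$ is open in $\mc D$, let $(z_n,w_n)\in\mc D$ converge to $(z,w)\in\mc E$. Choose $w_n'\in\mc E(z_n)$ with $w_n'\to w$. By Lemma \ref{lem:sat}, $(w_n',w_n)\in\mc D\cap\Delta_\varepsilon$ for large $n$. So $(z_n,w_n)\in\mc E$.

Let $\mc E'$ be another $G$-invariant equivalence relation which contains the orbit relation and is open in $\mc D$. Fix a generic point $v$. Every $w'\in\mc D(v)$ is a limit of points $\tau v$, so $\mc E'(v)=\mc D(v)$. Suppose that $\mc R\subset\mc E'$ at some step of the induction, and let $(z,w)\in\mc K$. Choose $s_n\in S$ with $s_nz\to v$, and $w_n\in\mc R(s_nw)$ within $r_1$ of $s_nz$. The pairs $(s_nz,w_n)\in\mc D$ accumulate at a pair $(v,w')$, which lies in $\mc E'$. So one of them lies in $\mc E'$, and $(z,w)\in\mc E'$. By induction, $\mc E\subset\mc E'$.
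\end{proof}

\section{Proof of the structure theorem and the regularity theorem}

In this section $T$ is a rotation or a toral tower, and $G$ is of isometric type. We run the preceding induction along the finite tower $X_n\to\dots\to X_0$, with $n=1$ for a rotation. Each step $X_j\to X_{j-1}$ is an extension by a compact Abelian group $K_j$, with an invariant metric $|k-k'|$. Let $p_j:Z\to X_j$ be the projection, and put $\mc D_j=\mc D\cap R_j$.

\begin{lemma}\label{lem:loc}
There is a closed symmetric set $A_j\subset K_j$ which contains $0$ and the sum of any two of its sufficiently small elements, and which has the following properties.
\begin{enumerate}
\item Every $(z,w)\in\mc D_{j-1}$ sufficiently close to the diagonal satisfies $p_jw-p_jz\in A_j$.
\item Let $\beta>0$. For all sufficiently small $k\in A_j$ and all $z\in Z$ there is a $w$ with $(z,w)\in\mc D_{j-1}\cap\Delta_\beta$ and $p_jw=p_jz+k$.
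\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mc K$ be the tube of Proposition \ref{prop:step} for the level $R_j$. The set
\[
\{(z,\,p_jw-p_jz):(z,w)\in\mc K\}\subset Z\times K_j
\]
is closed, since $w$ may be taken within $r_1$ of $z$. It is invariant under the action of $S$ on the first coordinate. By minimality it has the form $Z\times A_j$.

Let $(z,w),(w,w')\in\mc K$ have small differences $k,k'$. Then $(z,w')\in\mc D\cap Q$ and $d^+_{\mc R}(z,w')\le2r_1\le e$. So $(z,w')\in\mc K$ and $k+k'\in A_j$. Property (1) holds because $\mc K\supset\mc D_{j-1}\cap\Delta_{\varepsilon'}$, and (2) follows from \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:open}
If every ergodic component has an open projection to $X$, then $f$ is strongly regular.
\end{lemma}

\begin{proof}
Let $C$ be the component of a generic point, and let $H$ be its stabiliser in $G$. By minimality, $C$ projects onto $X$. Since $G$ permutes the components, the section of $C$ over $x$ is a single coset $\omega(x)\in G/H$. The map $\omega$ has a closed graph. By Baire's theorem it is bounded on some open set, and by minimality it is bounded on $X$. Hence it is continuous.
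\end{proof}

\begin{proof}[Proof of part \textup{(1)} of the regularity theorem]
Let $T$ be the rotation by $\alpha$. For finite $X$, Lemma \ref{lem:open} applies at once, so let $X$ be infinite. The sets $A_1\cap\{|k|\le t\}$, $t>0$, form a base at $0$ of a finer locally compact group topology on $X$.

The closure of $\Z\alpha$ in this topology is not discrete, by recurrence and Lemma \ref{lem:loc} (1). A non-discrete locally compact group with a dense cyclic subgroup is compact (Weil's lemma, \cite[Theorem 9.1]{HR}). So this closure is $X$, and the two topologies agree. Hence $A_1$ is a neighbourhood of $0$. Lemmas \ref{lem:loc} (2) and \ref{lem:open} finish the proof.
\end{proof}

Let now $T$ be a toral tower. The universal cover $\tilde X_j$ is a principal $\R^{a_j}$-bundle over $\tilde X_{j-1}$, and we fix trivialisations $\tilde X_j=\tilde X_{j-1}\times\R^{a_j}$. The group $\Lambda$ arises from $\Z$ by successive central extensions with the groups $\Z^{a_j}$. So it is finitely generated and nilpotent, and its subgroups satisfy the ascending chain condition. Near $0$, the closed local subgroup $A_j$ coincides with a linear subspace $V_j\subset\R^{a_j}$. Let $\sigma_j:\tilde X_j\to V_j$ be a linear projection of the last coordinate onto $V_j$.

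We treat two cases together: either $N=G$, or $G=\R^d$ and $N$ is the identity component of $E(f)$. The group $\Lambda\times G$ acts minimally on $U=\tilde X\times G/N$. For small $\beta>0$, lift the pairs of $\mc D_j\cap\Delta_\beta$ to pairs of nearby points of $\tilde X\times G$, and let $\mc D_j^\beta\subset U\times U$ be the image of these lifts. Put
\[
Y_j=\{u\in U:\sigma_i(u)=0\text{ for all }i>j\}.
\]
Then $Y_0=Y\times G/N$, where $Y\subset\tilde X$ is a Euclidean space.

\begin{proposition}\label{prop:fol}
For each $j$ there is a $G$-equivariant homeomorphism $U\cong V_n\times\dots\times V_{j+1}\times Y_j$. Its last coordinate $y_j:U\to Y_j$ commutes with the projection to $\tilde X_j$, and $\Lambda$ permutes the fibres of $y_j$. Moreover:
\begin{enumerate}
\item[(a)] For some $\beta>0$, every pair in $\mc D_j^\beta$ lies in one fibre of $y_j$.
\item[(b)] For every $\beta>0$ there is a $\delta>0$ such that any two $\delta$-close points of a fibre form a pair in $\mc D_j^\beta$.
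\end{enumerate}
\end{proposition}

\begin{proof}
For $j=n$ take the identity; (a) holds by the choice of $N$. Assume the statement for $j$. We use repeatedly that a chain of pairs of $\mc D$ near the diagonal has $\mc D$-related ends, by part (2) of the decomposition theorem.

Fix a small $\beta$. For small $v\in V_j$ and any $u\in U$, Lemma \ref{lem:loc} (2) gives a pair $(u,u')\in\mc D_{j-1}^\beta$ whose images in $\tilde X_j$ differ by $v$. Two choices of $u'$ form a pair in $\mc D_j^{2\beta}$. By (a), $y_j(u')$ depends only on $(v,u)$. It does so continuously, because $\mc D$ is closed.

If $u_1,u_2$ are close points of one fibre, then $(u_1',u_2')\in\mc D_j^{3\beta}$ by (b). So $y_j(u')$ is locally constant on the connected fibres of $y_j$, and $\psi_v(y_j(u))=y_j(u')$ defines a map of $Y_j$.

The same uniqueness shows, for small $v$ and $v'$, that $\psi_v\psi_{v'}=\psi_{v+v'}$, and that $\psi_v$ commutes with $G$ and with a finite generating set of $\Lambda$. Hence $\psi$ extends to a continuous action of $V_j$ on $Y_j$. This action commutes with $\Lambda\times G$ and covers the translations of $\tilde X_j$. Therefore $(v,y)\mapsto\psi_v(y)$ is a homeomorphism $V_j\times Y_{j-1}\to Y_j$, which defines $y_{j-1}$.

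Property (a) for $j-1$ follows from Lemma \ref{lem:loc} (1). For (b), let $u,u''$ be close points of a fibre of $y_{j-1}$. Their images in $\tilde X_j$ differ by a small $v\in V_j$, and $y_j(u'')=\psi_v(y_j(u))$. By Lemma \ref{lem:loc} (2) we can choose $u'$ with $(u,u')\in\mc D_{j-1}^{\beta'}$ for a very small $\beta'$. It remains to apply (b) for $j$ to the pair $(u',u'')$.
\end{proof}

Let $\Lambda_f$ be the kernel of the induced action of $\Lambda$ on $Y_0$.

\begin{lemma}\label{lem:ker}
An element of $\Lambda$ which fixes a non-empty open subset of $Y_0$ pointwise belongs to $\Lambda_f$. In particular there is a $\beta>0$ such that every $\lambda\in\Lambda$ which moves some point of $\tilde X\times G$ by less than $\beta$ belongs to $\Lambda_f$.
\end{lemma}

\begin{proof}
Let $\Lambda(y)$ be the group of elements which fix a neighbourhood of $y$ pointwise. It is finitely generated, so $\Lambda(y)\subset\Lambda(y')$ for all $y'$ near $y$. Hence $\Lambda(\cdot)$ is constant near a point where it is maximal. The set on which it is locally constant is open and $\Lambda\times G$-invariant, so it is all of $Y_0$. As $Y_0$ is connected, $\Lambda(y)=\Lambda_f$ for all $y$. The second statement follows from (a).
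\end{proof}

\begin{proof}[Proof of the structure theorem]
By $G$-equivariance, $y_0(\tilde x,a)=(y(\tilde x),a-b(\tilde x))$ with continuous maps $y$ and $b$, and $\tilde X\cong\prod_jV_j\times Y$. The action of $\Lambda/\Lambda_f$ on $Y_0=Y\times G/N$ commutes with $G$. So it is the skew product of a cocycle $g$, and the equivariance of $y_0$ is the asserted identity.

Let $\mc P$ be the closure of the $\Lambda_f$-orbit relation on $U$. It is contained in the fibre relation of $y_0$. By (b) and Lemma \ref{lem:ker}, it contains all sufficiently close pairs in a fibre. The proof of Lemma \ref{lem:sat} applies to $\mc P$, and the fibres are connected, so $\mc P$ is the whole fibre relation. Projecting to $\tilde X$ gives the statement on prolongations.

For transience, let $O\subset Y_0$ be the image of a small ball of $U$. Suppose that $\lambda y_0(u)=y_0(u')$ with $u,u'$ in this ball. Then $\lambda u$ and $u'$ lie in one fibre. The ergodic components are $N$-invariant, because $N$ is connected. By (b), the points of $Z$ represented by $u$ and $u'$ therefore lie in one component. They can be chosen close to each other, so $y_0(u)=y_0(u')$ by (a). Thus $\lambda$ fixes $O\cap\lambda^{-1}O$ pointwise, and $\lambda\in\Lambda_f$ unless this set is empty.
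\end{proof}

\begin{proof}[Proof of parts \textup{(2)} and \textup{(3)} of the regularity theorem]
Let $\chi:\Lambda\to\Z$ be a non-zero homomorphism. Choose a continuous $h:\tilde X\to\R$ with $h(\gamma\tilde x)=h(\tilde x)+\chi(\gamma)$ for all deck transformations $\gamma$. Then
\[
f_\chi(n,x)=h(\lambda\tilde x)-h(\tilde x)-\chi(\lambda)
\]
does not depend on the lifts $\lambda$ of $T^n$ and $\tilde x$ of $x$, and it is a real cocycle.

It is not transitive, since $t-h(\tilde x)\bmod1$ is an invariant function of its skew product. Nor is it a coboundary. Otherwise we could choose $h$ with $h\circ\lambda=h+\chi(\lambda)$ for all $\lambda\in\Lambda$. Then $h\bmod1$ would be constant by minimality, so $h$ would be constant and $\chi=0$. Hence the hypothesis of (2) implies that
\begin{equation}\label{eq:H}
f_\chi\text{ is not recurrent for any }\chi\ne0 .
\end{equation}

For the systems in (3), the function $f_\chi(1,\cdot)$ can be chosen constant. The constant is then non-zero, so \eqref{eq:H} holds again. Indeed, for a nilsystem, the restriction of $\chi$ to the lattice extends uniquely to a homomorphism of the simply connected nilpotent group $\tilde X$ into $\R$. This extension is invariant under the automorphism part of $T$, and up to sign it serves as $h$. For a Furstenberg transformation, the restriction of $\chi$ to $\Z^n$ is invariant under $T_*$. By the degree condition it is a multiple of the first coordinate, and we take the same multiple of $x_1$ for $h$.

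It remains to derive the conclusion of (2) from \eqref{eq:H}. For $G=\R$ that conclusion is the dichotomy, so (3) will follow as well.

Let $\Lambda'$ be a normal subgroup of $\Lambda$ containing elements $\lambda_k\ne1$ with $d(\lambda_k\tilde x_k,\tilde x_k)\to0$ for some points $\tilde x_k$. Then $\Lambda'$ has finite index. Otherwise the infinite finitely generated nilpotent group $\Lambda/\Lambda'$ would map onto $\Z$, and the corresponding $f_\chi$ would be recurrent.

Take $N=G$. By recurrence and Lemma \ref{lem:ker}, this applies to $\Lambda_f$. So a finite group acts minimally on the Euclidean space $Y$, which is therefore a point. By (b), the components have open projections, and $f$ is strongly regular by Lemma \ref{lem:open}.

Finally, let $G$ be a Lie group and $H^0$ the identity component of $H$. Pull back the covering $G/H^0\to G/H$ by $\omega$. This gives a principal $H/H^0$-covering of $X$ on which $T$ is transitive, and hence recurrent. The associated homomorphism $\Lambda\to H/H^0$ is onto by transitivity. By recurrence, its kernel is a subgroup $\Lambda'$ as above. So $H/H^0$ is finite.
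\end{proof}

\section{Proof of the irregularity theorem}

Fix an irrational $\alpha$ and write $\partial t(x)=t(x+\alpha)-t(x)$. Our cocycle will be
\begin{equation}\label{eq:f}
f(x):(v,t)\mapsto\big(a(x)v+b(x),\ t+v\big),
\end{equation}
with $a$ and $b$ continuous. We shall construct a bounded discontinuous solution of
\begin{equation}\label{eq:v}
v(x+\alpha)=a(x)v(x)+b(x).
\end{equation}
Its ergodic sums will be unbounded. Between visits to a certain open set $U_j$, however, they will stay within $4$ of $m_j\Z$, where $m_j\to\infty$. This is incompatible with the following property of regular cocycles.

\begin{fact}[{\cite[Sections 1 and 2]{GH}}]\label{fact:GH}
Let $f$ be recurrent, and suppose that some orbit closure projects onto $X$. Then for all $x$ in a residual set, $H_x=\{h\in G:(x,h)\in\bar{\mc O}(x,1)\}$ is a subgroup, and $\{f(n,x):n\in\Z\}\subset KH_x$ for some compact $K\subset G$.
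\end{fact}

The function $a$ will be a limit of coboundaries $g(x+\alpha)/g(x)$, as in the method of Anosov and Katok \cite{AK}. The jumps of $v$ along an orbit will be limits of approximate solutions of the homogeneous equation.

\begin{defi}
Let $g:\T\to\C\setminus\{0\}$ be continuous. An \emph{$\varepsilon$-profile} for $g$ at $y\in\T$ is a sequence
\[
p(n)=g(y+n\alpha)e^{-u(n)},\qquad n\in\Z,
\]
where $|u(n+1)-u(n)|\le\varepsilon$ for all $n$, and where for large $|n|$ the number $u(n)$ is real and at least $c|n|$, with some $c>0$. The \emph{primitive} of $p$ is $P(n)=\sum_{i<n}p(i)$, and its \emph{mass} is $\sum_ip(i)$. We put $\|p\|_*=\sum_n(1+|n|)|p(n)|$.
\end{defi}

A small error in the mass can always be corrected by a small change of $u(0)$.

\begin{lemma}\label{lem:imp}
Let $p_1,\dots,p_l$ be $\varepsilon$-profiles for $g$ at points $y_i$ on distinct orbits, and let $\varepsilon'>0$. There are a continuous $w:\T\to\C$ with $|\partial w|\le\varepsilon$, and $\varepsilon'$-profiles $p_i'$ for $ge^{-w}$ at $y_i$, such that $p_i'$ has the mass of $p_i$ and $\|p_i'-p_i\|_*<\varepsilon'$.
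\end{lemma}

\begin{proof}
Choose $\gamma\in(0,\varepsilon'/2)$ so that each sequence $p_i(n)e^{-\gamma|n|}$ is very close to $p_i$ in norm. For large $M$, let $u_i^M$ be the exponent $u_i$ with its real part truncated above at $M$. It is $\varepsilon$-Lipschitz and equals $M$ outside a finite set. Put
\[
w(x)=M+\sum_{i,n}\big(u_i^M(n)-M\big)\,\kappa(x-y_i-n\alpha),
\]
where $\kappa:\T\to[0,1]$ is a continuous bump with $\kappa(0)=1$. If its support is small, the finitely many translates involved in $\partial w$ are disjoint, and $|\partial w|\le\varepsilon$.

Let $p_i'(n)=g(y_i+n\alpha)e^{-w(y_i+n\alpha)-\gamma|n|}$. As the support of $\kappa$ shrinks, $w(y_i+n\alpha)\to u_i^M(n)$ boundedly. So $p_i'$ converges in norm to a sequence which differs from $p_i(n)e^{-\gamma|n|}$ by at most $\max|g|\,e^{-M-\gamma|n|}$. We choose $M$ large, then the support small, and finally we correct the masses.
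\end{proof}

\begin{lemma}\label{lem:con}
Let $p$ be an $\varepsilon$-profile for $g$ at $y$, of mass $m$. Let $\sigma_0,\dots,\sigma_l$ be signs, and let $\beta>0$. If $q$ is large and $\|q\alpha\|$ and $\|y'-y\|$ are small, then there is a $3\varepsilon$-profile for $g$ at $y'$ which has mass $m\sum_i\sigma_i$ and is within $\beta$ of $\sum_i\sigma_ip(\cdot-iq)$ in $\ell^1$.
\end{lemma}

\begin{proof}
Define the exponent $u'$ by
\[
\operatorname{Re}u'(n)=\min_i\operatorname{Re}u(n-iq),\qquad
\operatorname{Im}u'(n)=\theta(n)+\sum_i\operatorname{Im}u(n-iq).
\]
Here $\theta$ is $\varepsilon$-Lipschitz with finite support, and for $|n-iq|\le q/3$ it equals $0$ or $\pi$ according to the sign $\sigma_i$. On any fixed window about $iq$, the new profile tends to $\sigma_ip(\cdot-iq)$. Everywhere it is bounded by $\max|g|\sum_ie^{-\operatorname{Re}u(n-iq)}$. This gives the $\ell^1$ estimate, and we correct the mass.
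\end{proof}

Let $p$ be a sequence of mass zero with $\|p\|_*<\infty$. Then $\sum_n|P(n)|\le\|p\|_*$, and we put
\[
[y,p](x)=\sum_nP(n)\,\mathsf s(x-y-n\alpha).
\]
This function is bounded by $\|p\|_*$, right continuous, and continuous off the orbit of $y$. The function $\partial[y,p]$ has the jump $p(n)$ at $y+n\alpha$. For continuous $a$ put
\[
\mc L_at(x)=\partial t(x+\alpha)-a(x)\,\partial t(x).
\]
If $p(n+1)=a(y+n\alpha)p(n)$ for all $n$, then $\mc L_a[y,p]$ has no jumps and is continuous.

We shall choose positive numbers $m_1,m_2,\dots$, each an integer multiple of the preceding one. For a profile $p$ at $y$, define functions $e^j(p)$ on $\T$ which vanish off the orbit of $y$ by
\[
e^0(p)(y+n\alpha)=|p(n)|,\qquad e^j(p)(y+n\alpha)=\dist(P(n),m_j\Z)\quad(j\ge1).
\]
For $j\ge1$ we use $e^j(p)$ only when the mass of $p$ lies in $m_j\Z$. Then the values tend to $0$ as $|n|\to\infty$. So $e^j(p)$ is upper semicontinuous, and it is the limit of a strictly decreasing sequence of continuous functions.

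\begin{proof}[Proof of the irregularity theorem]
Put $\varepsilon_k=10^{-k}$. At the beginning of stage $k$ we have the following data:
\begin{itemize}
\item a function $g_k$, with $a_k=g_k(\cdot+\alpha)/g_k$;
\item a finite family of $\varepsilon_k$-profiles for $g_k$ on distinct orbits, one of which is a profile $p_k$ at $y_k$ of mass $m_k$;
\item continuous functions $M_k^j>e^j(p_k)$ for $0\le j\le k$.
\end{itemize}
We start with $g_1=1$, $p_1(n)=e^{-\varepsilon_1|n|}$ and arbitrary majorants. Profiles keep their names when Lemma \ref{lem:imp} modifies them. Stage $k$ has four steps.

\emph{Step 1: concatenation.} Choose an integer multiple $m_{k+1}\ge2m_k$ of $m_k$ with
\[
m_{k+1}\ge16+8\sum_{l\le k}(\pi_l+1),
\]
where $\pi_l$ is the supremum norm of the primitive of $p_l$ at the beginning of stage $l$. Apply Lemma \ref{lem:con} twice to $p_k$, with a large spacing $q_k$ and on two new orbits. The signs $(+,-)$ give a profile $r_k$ at $x_k$ of mass zero. Its primitive $R_k$ is bounded by $2\pi_k+1$, and it takes values within $1/2$ of $0$ and within $1/2$ of $m_k$. The signs $(+,-,+,+,\dots,+)$ give a profile $p_{k+1}$ at $y_{k+1}$ of mass $m_{k+1}$.

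Modulo $m_k\Z$, the new primitives are close to translates of $\pm P_k$ on windows about the points $iq_k$, and close to $0$ elsewhere. The functions $M_k^j$ are continuous and positive. So we can arrange that
\[
e^j(r_k)<M_k^j,\qquad e^j(p_{k+1})<M_k^j\qquad(0\le j\le k).
\]
Put $z_k=y_{k+1}$ and $z_k'=z_k+2q_k\alpha$. Both are as close to $y_k$ as we wish. We can therefore also arrange that $\|z_k'-z_k\|<\varepsilon_k$, that
\begin{equation}\label{eq:lin}
|p_{k+1}(0)-p_k(0)|,\quad|p_{k+1}(2q_k)-p_k(0)|,\quad\Big|\sum_{0\le n<2q_k}p_{k+1}(n)\Big|\ <\ \varepsilon_k,
\end{equation}
and that the current functions $t_l$, $l<k$, defined in Step 3 of the earlier stages, satisfy
\begin{equation}\label{eq:old}
|t_l(z_k'+i\alpha)-t_l(z_k+i\alpha)|<\varepsilon_k\qquad(i=0,1).
\end{equation}
The last condition uses the continuity of these functions on the orbit of $y_k$.

\emph{Step 2: splitting the majorants.} The functions $e^j(r_k)$ and $e^j(p_{k+1})$ are never both non-zero, so their sum is less than $M_k^j$. Approximating both from above and using compactness, we find continuous functions with
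\begin{equation}\label{eq:split}
e^j(r_k)<N_k^j,\qquad e^j(p_{k+1})<M_{k+1}^j,\qquad N_k^j+M_{k+1}^j<M_k^j\qquad(0\le j\le k).
\end{equation}
Choose also a continuous $M_{k+1}^{k+1}>e^{k+1}(p_{k+1})$, and put $U_{k+1}=\{M_{k+1}^{k+1}<1\}$. Since $e^{k+1}(p_{k+1})$ vanishes on the orbit of $x_k$, we may assume that $U_{k+1}$ contains points $x_k+n\alpha$ and $x_k+n'\alpha$ with $|R_k(n)|\le1/2$ and $|R_k(n')-m_k|\le1/2$.

\emph{Step 3: a new summand.} Choose a small $\delta>0$ such that $x_k+\delta$ lies on a new orbit. The exponent of $r_k$, after correction of the mass, defines a $4\varepsilon_k$-profile $\tilde r_k$ of mass zero at $x_k+\delta$. Put
\[
t_k=[x_k,r_k]-[x_k+\delta,\tilde r_k].
\]
As $\delta\to0$ we have $\|\tilde r_k-r_k\|_*\to0$. Since $\mathsf s(x)-\mathsf s(x-\delta)=1_{[0,\delta)}(x)-\delta$, it follows that
\[
t_k(x)-\sum_nR_k(n)\,1_{[0,\delta)}(x-x_k-n\alpha)\longrightarrow0\quad\text{uniformly in }x .
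\]
The sequence $R_k$ is summable, and any finite number of these intervals become disjoint. So for small $\delta$ the following hold.
\begin{enumerate}
\item[(i)] $|\partial t_k|\le N_k^0+\varepsilon_k$, and $\dist(t_k,m_j\Z)\le N_k^j+\varepsilon_k$ for $1\le j\le k$. Moreover $|t_k|\le2\pi_k+1+\varepsilon_k$.
\item[(ii)] $|\mc L_{a_k}t_k|\le C\varepsilon_k$, with $C$ independent of $k$.
\item[(iii)] $|t_k|<\varepsilon_k$ at the points $z_l+i\alpha$ and $z_l'+i\alpha$, for $l\le k$ and $i=0,1$.
\item[(iv)] There are open intervals $I_k,I_k'\subset U_{k+1}$ with $|t_k|<1$ on $I_k$ and $|t_k-m_k|<1$ on $I_k'$.
\end{enumerate}
For (ii) we use that $r_k$ is a $3\varepsilon_k$-profile bounded by $\max M_1^0$, and that the $a_k$ are uniformly bounded by Step 4.

\emph{Step 4: improvement.} Add $r_k$, $\tilde r_k$ and $p_{k+1}$ to the family. Apply Lemma \ref{lem:imp} to the whole family, with $\varepsilon=4\varepsilon_k$ and $\varepsilon'=\varepsilon_{k+1}$, and put $g_{k+1}=g_ke^{-w}$. We make the changes so small that $e^j(p_{k+1})<M_{k+1}^j$ persists. This completes stage $k$.

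\emph{The limit.} We have $a_{k+1}=a_ke^{-\partial w}$ with $|\partial w|\le4\varepsilon_k$. So $a_k$ converges uniformly to a continuous function $a$ without zeros, and $|a-a_k|=O(\varepsilon_k)$. Each profile converges in norm, with constant mass, to an exact solution of $p(n+1)=a(y+n\alpha)p(n)$.

From now on, $t_k$ is formed with the limit profiles. It differs by less than $\varepsilon_l$ from its version in Steps 1--3 of any stage $l\ge k$. The functions $\mc L_at_k$ are continuous, and they are $O(\varepsilon_k)$ by (i) and (ii). Hence $b=\sum_k\mc L_at_k$ is continuous, and \eqref{eq:f} defines a cocycle.

By \eqref{eq:split} we have $\sum_{k\ge1}N_k^0\le M_1^0$, and $\sum_{k\ge j}N_k^j\le M_j^j$ for $j\ge1$. So by (i), the series $v=\sum_k\partial t_k$ converges absolutely at every point to a bounded solution of \eqref{eq:v}. Also
\begin{equation}\label{eq:quant}
\sum_{k\ge j}\dist(t_k(x),m_j\Z)<2\qquad(x\in U_j,\ j\ge2).
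\end{equation}
Let $V(n,x)=\sum_k\big(t_k(x+n\alpha)-t_k(x)\big)$ be the ergodic sums of $v$. Then
\begin{equation}\label{eq:orb}
f(n,x)\big(v(x),0\big)=\big(v(x+n\alpha),V(n,x)\big).
\end{equation}

\emph{The cocycle is recurrent.} The linear part of $f(2q_k,z_k)$ has the coefficients
\[
\frac{p_{k+1}(2q_k)}{p_{k+1}(0)}\qquad\text{and}\qquad\frac1{p_{k+1}(0)}\sum_{0\le n<2q_k}p_{k+1}(n).
\]
By \eqref{eq:lin}, we have $|p_k(0)|\ge1/2$ for all $k$, and these coefficients tend to $1$ and $0$. By \eqref{eq:old} and (iii),
\[
\sum_l|t_l(z_k'+i\alpha)-t_l(z_k+i\alpha)|=O(k\varepsilon_k)\qquad(i=0,1).
\]
Hence $V(2q_k,z_k)\to0$ and $v(z_k')-v(z_k)\to0$. Since $v$ is bounded, \eqref{eq:orb} shows that $f(2q_k,z_k)$ tends to the identity. As $\|2q_k\alpha\|\to0$, the cocycle is recurrent.

\emph{The sums $V(\cdot,x)$ are unbounded for every $x$.} Let $k\ge2$, $x'\in I_k$ and $x'+n\alpha\in I_k'$. By (iv), and by \eqref{eq:quant} for $j=k+1$,
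\[
\dist\big(V(n,x'),\,m_k+m_{k+1}\Z\big)\le8+2\sum_{l<k}\sup|t_l|\le m_k/2 .
\]
So $|V(n,x')|\ge m_k/2$. Every orbit visits both $I_k$ and $I_k'$, and the claim follows.

\emph{The cocycle is not regular.} Let $X_0$ be the complement in $\T$ of the countably many orbits which carry a profile. All $t_k$ are continuous at the points of $X_0$, so $v|_{X_0}$ is a pointwise limit of continuous functions. Hence, for $x$ in a residual set, $v|_{X_0}$ is continuous at every point of the orbit of $x$. Suppose that $f$ is regular, and fix such an $x$ to which Fact \ref{fact:GH} also applies.

Let $h\in H_x$, with $n_i\alpha\to0$ and $f(n_i,x)\to h$. By \eqref{eq:orb},
\[
h(v(x),0)=(v(x),s),\qquad s=\lim_iV(n_i,x).
\]
Given $j\ge2$, choose a point $x'\in U_j$ on the orbit of $x$. The cocycle identity and the continuity of $v|_{X_0}$ give $V(n_i,x')\to s$. In $V(n_i,x')$ the terms with $k<j$ tend to $0$. So $\dist(s,m_j\Z)\le4$ by \eqref{eq:quant}. As $m_j\to\infty$, we get $|s|\le4$.

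The map $h$ commutes with translations of the second coordinate. Applying the same bound to the powers of $h$ gives $|ls|\le4$ for all $l\ge1$, and so $s=0$. Thus $H_x$ fixes the point $(v(x),0)$. By Fact \ref{fact:GH} and \eqref{eq:orb}, the sums $V(\cdot,x)$ are then bounded. This contradiction completes the proof.
\end{proof}

\end{document}
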